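# Unconditionally stable loosely coupled schemes of arbitrary order for incompressible fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme for fluid–structure interaction is loosely coupled if it solves the fluid once and the solid once per time step. For an incompressible fluid and a thick elastic solid, the best rate previously proved for an unconditionally stable scheme of this kind is first order in time. We construct such schemes of every order $p\ge2$. They are fully discrete and stable uniformly in time, with no restriction on the time step $\tau$, the mesh size $h$ or the density ratio. With elements of degree $k$, the error in the energy norm is $O(\tau^p+h^k)$. We also prove that a linear loose coupling which is stable for all passive subsystems has order at most one. This explains the limit reached by Robin–Robin methods.

## 1. Introduction

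Loosely coupled schemes allow separate fluid and solid solvers to be combined without subiterations. For an incompressible fluid, the obvious scheme can be unstable for every time step because of the added-mass effect [1]. Thick solids are the difficult case: their inertia is not concentrated on the interface, and the coupling conditions dissipate no energy.

### Previous results

The Robin–Robin scheme of Burman and Fernández [2] and a variant of it were proved unconditionally stable, with temporal error $O(\tau^{1/2})$, in [3, 4]. Burman, Durst, Fernández and Guzmán [5] obtained $O(\tau\sqrt{\log(1/\tau)})$ for scalar model problems. With Ruz they extended this to fluid–structure interaction [6]. Recently Guo and Richter [7] and He, Wick, Yue and Zheng [8] reached $O(\tau)$, with optimal spatial rates, for modified couplings. To our knowledge these are the best results for this problem.

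Higher order is known only with further concessions.

- The second-order method of [9] uses subiterations. The stability theory of [10] is a normal-mode analysis of model problems.
- For two coupled heat equations, Burman, Durst, Fernández, Guzmán and Liu [11] prove second order for a time-semidiscrete method with two sweeps per step. The proof rests on an assumption verified in a special geometry. They name a higher-order method for fluid–structure interaction as their "ultimate goal".
- Non-iterative second-order schemes exist for thin structures [12]. They also exist for the Stokes–Biot system, whose interface allows filtration and slip: [13] proves unconditional stability, and [14] proves convergence under a step restriction.

### New results

For Stokes flow coupled to linear elasticity we introduce two schemes. Each takes one fluid step and one solid step per time level, and the solvers exchange only interface data.

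- **Scheme A** is based on BDF2 and has error $O(\tau^2+h^2)$ with Taylor–Hood elements. The result extends to Navier–Stokes flow in a fixed domain.
- **Scheme B** is based on discontinuous Galerkin time stepping. It has error $O(\tau^p+h^k)$ for any prescribed $p,k\ge 2$.

The stability constants are independent of $\tau$, $h$, the final time and all material parameters (Theorem 2). The error constants grow at most linearly with the final time (Theorem 3). The temporal rates require only smoothness in time with values in $H^1$, so corner singularities do not reduce them. The meshes need not be quasi-uniform. Proposition 6 gives the first-order barrier.

### The idea

The solid receives the fluid velocity, and the fluid receives an extrapolated solid traction. Three observations make this work.

1. Extrapolate the traction to a higher order than accuracy requires. The numerical dissipation of the solid integrator then bounds the energy produced by the splitting by $\sum_n\|u^n-u^{n-1}\|^2$, in a norm localized at the interface.
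2. Backward Euler in a fluid layer of width $O(\tau+h)$ dissipates this amount. Because the layer is thin, it causes only a second-order error.
3. A high-pass filter in time reduces that error to any order. The physical viscosity absorbs the energy produced by the filter.

Stabilizing an explicit term by a dominating operator acting on the time increment goes back to Douglas and Dupont [15]. Controlling extrapolated interface terms by numerical dissipation is familiar from the work of Fernández [16].

## 2. The schemes and the main theorems

### 2.1 The problem

Let a bounded Lipschitz polyhedron $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be divided into connected Lipschitz polyhedra $\Omega_f$ and $\Omega_s$. The interface $\Sigma=\partial\Omega_f\cap\partial\Omega_s$ is a finite union of closed $(d-1)$-simplices, and neither $\partial\Omega_f\setminus\Sigma$ nor $\partial\Omega_s\setminus\Sigma$ is empty.

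Let $V\subset H^1(\Omega_f)^d$ and $W\subset H^1(\Omega_s)^d$ consist of the fields vanishing on these outer boundaries. Both have the trace space $\Lambda=H^{1/2}_{00}(\Sigma)^d$. Hence there is a bounded linear map $\mathsf E:V\to W$ that preserves traces on $\Sigma$. Define

$$m_f(u,v)=\rho_f\int_{\Omega_f}u\cdot v,\qquad a_f(u,v)=2\mu\int_{\Omega_f}\varepsilon(u):\varepsilon(v),$$

$$m_s(q,z)=\rho_s\int_{\Omega_s}q\cdot z,\qquad a_s(\eta,z)=\int_{\Omega_s}2\mu_s\,\varepsilon(\eta):\varepsilon(z)+\lambda_s\operatorname{div}\eta\operatorname{div}z,$$

where $\varepsilon$ is the symmetric gradient, $\rho_f,\rho_s,\mu,\mu_s>0$ and $\lambda_s\ge0$. For a nonnegative symmetric form $c$ we write $\|v\|_c^2=c(v,v)$. Pairs $Y=(q,\eta)$ carry the energy norm $\|Y\|^2=\|q\|_{m_s}^2+\|\eta\|_{a_s}^2$ and its inner product.

The unknowns are a velocity $U(t)\in H^1_0(\Omega)^d$, with parts $u=U|_{\Omega_f}$ and $q=U|_{\Omega_s}$, a pressure $\pi$, a displacement $\eta(t)\in W$ and a traction $\sigma(t)\in\Lambda'$. They satisfy $\operatorname{div}u=0$, $\eta'=q$ and

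$$\begin{aligned}m_f(u',v)+a_f(u,v)-(\pi,\operatorname{div}v)+\langle\sigma,v\rangle&=(f,v)&&(v\in V),\\ m_s(q',z)+a_s(\eta,z)-\langle\sigma,z\rangle&=m_s(g,z)&&(z\in W).\end{aligned}\tag{1}$$

Take a shape-regular simplicial mesh fitted to $\Sigma$, with largest diameter $h$. Let $X_h\subset H^1_0(\Omega)^d$ be the Lagrange space of degree $k$. Let $V_h,W_h,\Lambda_h$ be its restrictions to $\Omega_f,\Omega_s,\Sigma$. Given a pressure space $Q_h\subset L^2(\Omega_f)$, put

$$V_h^{\rm div}=\{v\in V_h:(\pi_h,\operatorname{div}v)=0\ \text{ for all }\pi_h\in Q_h\}.$$

We pose the fluid steps in $V_h^{\rm div}$, which eliminates the pressure from the notation. Finally, $t_n=n\tau$, $\delta v^n=v^n-v^{n-1}$ and $\bar\partial=\delta/\tau$.

### 2.2 The interface layer

Put $\rho=\rho_f+\rho_s$ and $E=2\mu_s+d\lambda_s$, so that $\|z\|_{a_s}^2\le E\|\nabla z\|^2$. For a fixed parameter $\gamma\ge1$, define

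$$b=h+\tau\sqrt{E/\rho},\qquad \ell=\gamma\frac{\rho}{\rho_f}\,b,\qquad J(u,v)=\rho_f\int_\omega\big(u\cdot v+\ell^2\nabla u:\nabla v\big).$$

Here $\omega$ is the union of the fluid elements at distance less than $\ell$ from $\Sigma$. It lies within distance $2\ell$ of $\Sigma$. For $\sigma\in\Lambda_h'$ set

$$|\sigma|_*=\sup\{\langle\sigma,v\rangle:v\in V_h,\ \|v\|_J\le1\}.$$

**Lemma 1.** There are constants $C_0,C_1$, depending only on the domains, $k$ and the shape regularity, with the following properties. Put $K=(\gamma/C_0)^{1/2}$. There is a linear map $L:V_h\to W_h$ with $Lv=v$ on $\Sigma$ and

$$\|Lv\|_{m_s}^2+\tau^2\|Lv\|_{a_s}^2\le K^{-2}\|v\|_J^2.\tag{2}$$

For $v\in V$,

$$\|v\|_{L^2(\omega)}^2\le C_1(\ell+\ell^2)\|\nabla v\|^2,\qquad \|v\|_J^2\le C_1\frac{\rho_f}{\mu}(\ell+\ell^2)\|v\|_{a_f}^2.\tag{3}$$

For $\sigma\in\Lambda'$, we have $\tau|\sigma|_*\le C_1E^{-1/2}\|\sigma\|_{\Lambda'}$.

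The map $L$ appears only in the proofs and is never computed.

### 2.3 The solid step

Each scheme has a discrete time derivative $D$. At level $n\ge1$ the fluid step first produces $u^n$. The solid step then finds $Y^n=(q^n,\eta^n)\in W_h^2$ and $\sigma^n\in\Lambda_h'$ such that

$$\begin{gathered}q^n=u^n\ \text{ on }\Sigma,\qquad D\eta^n=q^n+r^n,\\ m_s(Dq^n,z)+a_s(\eta^n,z)-\langle\sigma^n,z\rangle=m_s(g^n,z)\qquad(z\in W_h).\end{gathered}\tag{S}$$

This is an ordinary Dirichlet solve, and $\sigma^n$ is its vector of reaction forces. In the schemes $r^n=0$. We allow $r^n\in W_h$ for the error analysis, and write $G^n=(g^n,r^n)$.

### 2.4 Scheme A

Let $D=\bar\partial+\frac\tau2\bar\partial^2$ be the BDF2 operator, and let $f^n=f(t_n)$, $g^n=g(t_n)$. Put $m_0(u,v)=\rho_f\int_{\Omega_f\setminus\omega}u\cdot v$. The fluid step finds $u^n\in V_h^{\rm div}$ such that, for all $v\in V_h^{\rm div}$,

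$$m_0(Du^n,v)+J(\bar\partial u^n,v)+a_f(u^n,v)+\langle3\sigma^{n-1}-3\sigma^{n-2}+\sigma^{n-3},v\rangle=(f^n,v).\tag{A}$$

Thus the fluid uses BDF2 outside the layer. Inside the layer it uses backward Euler with a small gradient term. The extrapolated traction equals $\sigma^n-\delta^3\sigma^n$. The size of the starting values is measured by

$$\mathcal I=\sum_{n=-1}^0\big(\|u^n\|_{m_f}+\|Y^n\|\big)+\|u^0\|_J+\tau\sum_{n=-2}^0|\sigma^n|_*.$$

### 2.5 Scheme B

Fix an order $p\ge2$ and a filter length $\nu\ge p-1$. Each quantity $v^n$ is now a polynomial of degree at most $p-1$ in $s\in[0,1]$, representing $v(t_{n-1}+s\tau)$. Test functions are such polynomials too. Bilinear forms, pairings and squared norms are extended to polynomials by integrating over $s$.

The discontinuous Galerkin derivative [17, Ch. 12] is defined by

$$\tau\int_0^1(Dv^n)\,\phi\,ds=\int_0^1\frac{dv^n}{ds}\,\phi\,ds+\big(v^n(0)-v^{n-1}(1)\big)\phi(0)\qquad(\phi\in\mathbb P_{p-1}).\tag{4}$$

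The data are $f^n=(Pf)^n$ and $g^n=(Pg)^n$, where $P$ is the $L^2$ projection in $s$ on each step.

Put $\kappa=2\nu C_1\rho_f\mu^{-1}(\ell+\ell^2)$. By (3),

$$\|v\|_J^2\le\frac{\kappa}{2\nu}\|v\|_{a_f}^2.\tag{5}$$

Define filtered velocities by

$$y_0=u,\qquad(1+\kappa\bar\partial)y_i^n=\kappa\bar\partial y_{i-1}^n\quad(1\le i\le\nu).\tag{6}$$

These are explicit vector updates: $y_i^n=\theta(y_i^{n-1}+\delta y_{i-1}^n)$ with $\theta=\kappa/(\kappa+\tau)$. The fluid step is

$$m_f(Du^n,v)+J(\bar\partial y_\nu^n,v)+a_f(u^n,v)+\langle\sigma^n-\delta^{2p+2}\sigma^n,v\rangle=(f^n,v),\tag{B}$$

with $u^n$ and $v$ taking values in $V_h^{\rm div}$.

The traction in (B) involves only earlier levels, and $y_\nu^n$ equals $\theta^\nu u^n$ plus known terms. So (B) is one discontinuous Galerkin step for the fluid alone. For this scheme,

$$\mathcal I=\|u^0(1)\|_{m_f}+\|Y^0(1)\|+\sum_{i=0}^\nu\|y_i^0\|_J+\tau\sum_{n=-2p-1}^0|\sigma^n|_*.$$

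### 2.6 Stability

Write $v^n_-$ for the value at $t_n$. This is $v^n$ in Scheme A and $v^n(1)$ in Scheme B. Let $\|\cdot\|_{a_f'}$ be the dual norm of $\|\cdot\|_{a_f}$ on $V_h^{\rm div}$. Define

$$\mathcal V_N^2=\tau\sum_{n=1}^N\|u^n\|_{a_f}^2,\qquad \mathcal E_N^2=\|u_-^N\|_{m_f}^2+\|Y_-^N\|^2+\mathcal V_N^2,$$

$$\mathcal R_N=\Big(\tau\sum_{n=1}^N\|f^n\|_{a_f'}^2\Big)^{1/2}+\tau\sum_{n=1}^N\|G^n\|.$$

**Theorem 2.** Let $\gamma\ge64C_0$ for Scheme A. Let $\gamma\ge c_pC_0$ for Scheme B, where $c_p$ depends only on $p$. Then, for all $\tau,h>0$ and all material parameters, each step is uniquely solvable and

$$\mathcal E_N\le C(\mathcal I+\mathcal R_N)\qquad\text{for all }N\ge1.$$

The constant $C$ is absolute for Scheme A and depends only on $p$ and $\nu$ for Scheme B.

Like a Nitsche penalty, the threshold for $\gamma$ does not depend on $\tau$, $h$ or the materials. By Lemma 1, $\mathcal I$ stays bounded as $\tau,h\to0$ if the starting fields are bounded in $H^1$ and the starting tractions in $\Lambda'$.

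### 2.7 Convergence

For Scheme A, set $p=2$ and $\nu=1$ in what follows. Assume that the solution of (1) satisfies

$$U\in C^{\nu+2}([0,T];H^1_0),\qquad\eta\in C^{\nu+2}([0,T];W),\qquad g\in C^{\nu+1}([0,T];L^2),\tag{7}$$

and that $f,\pi\in C([0,T];L^2)$. The solid equation then gives $\sigma\in C^{\nu+1}([0,T];\Lambda')$. Extend $U,\eta,\sigma$ to $t<0$ by their Taylor polynomials of degree $\nu+1$ at $t=0$.

Let $\Pi$ be the $H^1_0(\Omega)$-orthogonal projection onto $\{v\in X_h:v|_{\Omega_f}\in V_h^{\rm div}\}$. Let $\Pi_a$ be the $a_s$-orthogonal projection of $W$ onto $W_h$. The spatial best-approximation error is

$$\epsilon_h=\max_{0\le t\le T}\Big(\|\nabla(U-\Pi U)\|+\|\nabla(U'-\Pi U')\|+\|\eta-\Pi_a\eta\|_{a_s}+\inf_{\pi_h\in Q_h}\|\pi-\pi_h\|\Big).$$

For inf-sup stable Taylor–Hood elements and a solution smooth in each subdomain, $\epsilon_h=O(h^k)$ by the standard theory [18, Ch. II].

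In Scheme A let $(\mathcal Tv)^n=v(t_n)$. In Scheme B let $(\mathcal Tv)^n\in\mathbb P_{p-1}$ agree with $s\mapsto v(t_{n-1}+s\tau)$ at $s=1$ and in its moments against $\mathbb P_{p-2}$. Define the comparison sequences

$$\hat u=\mathcal T\Pi U|_{\Omega_f},\qquad\hat q=\mathcal T\Pi U|_{\Omega_s},\qquad\hat\eta=\mathcal T\Pi_a\eta,\qquad\hat\sigma=\mathcal T\sigma|_{\Lambda_h}.$$

For Scheme B also put

$$\hat y_i=(\kappa\bar\partial\,\Gamma)^i\hat u,\qquad(\Gamma v)^n=(1-\theta)\sum_{l\ge0}\theta^lv^{n-l}.$$

The operator $\Gamma$ inverts $1+\kappa\bar\partial$ on sequences of polynomial growth. On sequences polynomial in $n$ it equals the finite sum $\sum_l(-\kappa\bar\partial)^l$. The comparison values at $n\le0$ are therefore finite expressions in the time derivatives at $t=0$.

**Theorem 3.** Fix $\gamma$ as in Theorem 2, assume (7), and let $\tau,h\le1$. Start the scheme from the comparison values. Then, for $t_N\le T$,

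$$\begin{aligned}&\|u(t_N)-u_-^N\|_{m_f}+\|(q,\eta)(t_N)-Y_-^N\|+\Big(\tau\sum_{n=1}^N\|u-u^n\|_{a_f}^2\Big)^{1/2}\\&\qquad\le C(1+T)\big(\tau^p+h^{\nu+1}+\epsilon_h\big).\end{aligned}$$

In the sum, $u$ means $u(t_n)$ for Scheme A and $s\mapsto u(t_{n-1}+s\tau)$ for Scheme B. The constant is independent of $\tau$ and $h$, and depends on $T$ only through the norms in (7). Other starting values add $C\mathcal I$ to the bound, with $\mathcal I$ evaluated on their difference from the comparison values.

In particular, Scheme B with $\nu+1=\max(p,k)$ has error $O(\tau^p+h^k)$.

## 3. Proof of Lemma 1

We first prove a strip inequality. For $y\in V$ or $y\in W$ and any $r>0$,

$$\int_{\{\operatorname{dist}(x,\Sigma)<r\}}|y|^2\le C\big(r\|y\|_{L^2(\Sigma)}^2+r^2\|\nabla y\|^2\big).\tag{8}$$

There are $c,r_0>0$ such that $\Sigma\cap B(x,r)$ contains a flat $(d-1)$-dimensional disc of radius $cr$ whenever $x\in\Sigma$ and $r\le r_0$. For $r>r_0$, (8) follows from Poincaré's inequality.

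For $r\le r_0$, extend $y$ to $\bar y\in H^1(\mathbb R^d)^d$ with $\|\nabla\bar y\|\le C\|\nabla y\|$. The scaled Poincaré and trace inequalities on a ball give

$$\|\bar y\|_{L^2(B(x,2r))}^2\le C\big(r\|y\|_{L^2(\Sigma\cap B(x,r))}^2+r^2\|\nabla\bar y\|_{L^2(B(x,2r))}^2\big).$$

Sum over a maximal $r$-separated subset of $\Sigma$. The balls $B(x,2r)$ cover the strip and have bounded overlap, so (8) follows. Together with the trace and Korn inequalities, (8) gives (3).

To construct $L$, let $\psi_r=(1-\operatorname{dist}(\cdot,\Sigma)/r)_+$. For $v\in V_h$ put $\tilde v=\psi_\ell v$ and $w=\psi_b\,\mathsf E\tilde v$. Both equal $v$ on $\Sigma$. The product rule gives

$$\|\tilde v\|^2+\ell^2\|\nabla\tilde v\|^2\le3\rho_f^{-1}\|v\|_J^2.\tag{9}$$

Now use (8) in $\Omega_s$, the multiplicative trace inequality $\|\tilde v\|_{L^2(\Sigma)}^2\le C\|\tilde v\|\|\nabla\tilde v\|$, and $b\le\ell$:

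$$\|w\|^2+b^2\|\nabla w\|^2\le C\big(b\|\tilde v\|_{L^2(\Sigma)}^2+b^2\|\nabla\tilde v\|^2\big)\le C\frac b\ell\big(\|\tilde v\|^2+\ell^2\|\nabla\tilde v\|^2\big).$$

Let $Lv$ be the Scott–Zhang interpolant [19] of $w$ on $\Omega_s$. It preserves finite element boundary values, and it satisfies $\|Lv\|\le C(\|w\|+h\|\nabla w\|)$ and $\|\nabla Lv\|\le C\|\nabla w\|$. Since $h\le b$ and $\tau^2E\le\rho b^2$,

$$\|Lv\|_{m_s}^2+\tau^2\|Lv\|_{a_s}^2\le C\rho\big(\|w\|^2+b^2\|\nabla w\|^2\big)\le C_0\frac{\rho b}{\rho_f\ell}\|v\|_J^2=\frac{C_0}\gamma\|v\|_J^2.$$

This proves (2). The last assertion follows from $\langle\sigma,v\rangle\le C\|\sigma\|_{\Lambda'}\|\nabla\tilde v\|$, inequality (9) and $\rho_f\ell^2\ge\tau^2E$. ∎

## 4. Proof of Theorem 2

Sums over $n$ and $\ell^2$ norms run over $1\le n\le N$. We write $\mathcal D=\mathcal I+\mathcal R_N$.

### 4.1 Estimates common to both schemes

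Suppose for now that all sequences vanish for $n\le0$. Then (S) holds at all levels, so it can be differenced. Put

$$j_N^2=\|u^N\|_J^2+\sum_n\|\delta u^n\|_J^2,\qquad\mathcal G=\tau\sum_n\|G^n\|.$$

Testing (S) with $z=q^n$ gives

$$\langle\sigma^n,u^n\rangle=(DY^n-G^n,Y^n).\tag{10}$$

Testing it with $z=\tau Lv$ and using (2) gives, for every $i\ge0$,

$$K\tau\,|\delta^i\sigma^n|_*\le\big\|\delta^i(\tau Dq-\tau g,\ \eta)^n\big\|.\tag{11}$$

For a sequence $\varphi^n\in\Lambda_h'$ with $\varphi^0=0$, summation by parts gives

$$\sum_n\langle\delta\varphi^n,u^n\rangle=\langle\varphi^N,u^N\rangle-\sum_{n<N}\langle\varphi^n,\delta u^{n+1}\rangle.$$

This and the backward Euler energy identity yield

$$\Big|\sum_n\langle\delta\varphi^n,u^n\rangle\Big|\le j_N\Big(\sum_n|\varphi^n|_*^2\Big)^{1/2},\qquad\tau\sum_nJ(\bar\partial u^n,u^n)=\tfrac12j_N^2.\tag{12}$$

### 4.2 Scheme A

The fluid step is coercive. So is the solid step, after eliminating $\eta^n$. Both are therefore uniquely solvable.

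Replace the starting values by zero and move their contributions to the right-hand sides. After this change $\mathcal G\le C\mathcal D$. The first three fluid equations gain loads $\tilde f^n$ satisfying

$$\tau|\tilde f^n(v)|\le C\mathcal I\,(\|v\|_{m_0}+\|v\|_J).$$

In any semi-inner product, BDF2 satisfies

$$4\tau(Dv^n,v^n)=\delta\big(\|v^n\|^2+\|2v^n-v^{n-1}\|^2\big)+\|\delta^2v^n\|^2.$$

Put $a=\|\delta^2Y\|_{\ell^2}$. Test (A) with $\tau u^n$, sum over $n$, and use (10) and (12):

$$\begin{aligned}&\tfrac14\|u^N\|_{m_0}^2+\tfrac14\|Y^N\|^2+\tfrac14a^2+\tfrac12j_N^2+\mathcal V_N^2\\&\qquad\le\tau\sum_n\Big(\langle\delta^3\sigma^n,u^n\rangle+(f^n,u^n)+\tilde f^n(u^n)+(G^n,Y^n)\Big).\end{aligned}\tag{13}$$

The operators $\tau D$ and $\delta^2$ each have norm at most $4$ on $\ell^2$. Since $K\ge8$, (11) and (12) give

$$\tau\Big|\sum_n\langle\delta^3\sigma^n,u^n\rangle\Big|\le\frac4K(a+\mathcal G)\,j_N\le\tfrac14a^2+\tfrac14j_N^2+\tfrac12\mathcal G j_N.$$

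The first two terms on the right are absorbed by the left side of (13).

Let $M_n^2=\|u^n\|_{m_0}^2+\|Y^n\|^2+j_n^2+\mathcal V_n^2$ and $M=\max_{n\le N}M_n$. All remaining terms on the right of (13) are bounded by $C\mathcal DM$, so $M_N^2\le C\mathcal DM$. The same bound holds at every earlier level. Hence $M\le C\mathcal D$.

Finally $\|v\|_{m_f}^2\le\|v\|_{m_0}^2+\|v\|_J^2$, so $\mathcal E_N\le M$. ∎

### 4.3 High differences of an undamped system

The solid has no physical damping, so its response to a forcing in $\ell^2$ is not bounded in $\ell^2$ uniformly in time. The next lemma shows that sufficiently high differences of the response are.

**Lemma 4.** Let $\mathcal A$ be a skew-adjoint operator on a finite-dimensional Hilbert space, and let $D$ be given by (4). The recursion

$$DZ^n+\mathcal AZ^n=\Phi^n\quad(n\ge1),\qquad Z^n=0\quad(n\le0)$$

is uniquely solvable. With $C$ depending only on $p$,

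$$\|Z^n\|\le C\big(\|Z^{n-1}(1)\|+\tau\|\Phi^n\|\big),\qquad\|\delta^{2p}Z\|_{\ell^2}\le C\tau\|\Phi\|_{\ell^2}.$$

*Proof.* Complexify and diagonalize. It suffices to treat the scalar case $\tau\mathcal A=i\xi$, uniformly in $\xi\in\mathbb R$.

Define an operator $A$ on $\mathbb P_{p-1}$ and a polynomial $\beta\in\mathbb P_{p-1}$ by

$$\int_0^1(Az)\bar\phi=\int_0^1z'\bar\phi+z(0)\bar\phi(0),\qquad\int_0^1\beta\bar\phi=\bar\phi(0).$$

The recursion becomes

$$(A+i\xi)Z^n=\beta\,Z^{n-1}(1)+\tau\Phi^n.\tag{14}$$

We have $2\operatorname{Re}\int(Az)\bar z=|z(0)|^2+|z(1)|^2$. If $(A+i\xi)z=0$, it follows that $z(0)=0$. Then $z'+i\xi z=0$, and so $z=0$. Thus $A+i\xi$ is invertible for every real $\xi$. Its inverse is continuous in $\xi$ and tends to zero at infinity, so it is uniformly bounded. This proves solvability and the first estimate.

Let $z=(A+i\xi)^{-1}\beta$ and $R=R(\xi)=z(1)$. We claim that

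$$|R|\le1,\qquad|1-R|^{2p}\le C(1-|R|).\tag{15}$$

Testing the equation for $z$ with $z$ gives $1-|R|^2=|z(0)-1|^2$. This is positive for $\xi\ne0$. Otherwise $z$ would be a nonzero polynomial solving $z'+i\xi z=0$. Also $R(0)=1$, since $z\equiv1$ when $\xi=0$.

By Cramer's rule $R=Q_1/Q_0$, where $Q_0(\xi)=\det(A+i\xi)$ has degree $p$ and no real zeros, and $\deg Q_1<p$. The real polynomial $|Q_0|^2-|Q_1|^2$ has degree exactly $2p$ and is positive away from $0$. It is therefore at least $c\xi^{2p}$ for some $c>0$. Hence

$$1-|R|^2\ge\frac{c\,\xi^{2p}}{(1+\xi^2)^p},\qquad|1-R|\le\frac{C|\xi|}{(1+\xi^2)^{1/2}},$$

which proves (15).

For $|\zeta|<1$ we have $|1-\zeta|\le|1-R\zeta|+|1-R|$ and $1-|R|\le|1-R\zeta|\le2$. With (15), this gives

$$\sup_{|\zeta|<1}\frac{|1-\zeta|^{2p}}{|1-R\zeta|}\le C.\tag{16}$$

By (14), the end values satisfy $Z^n(1)=RZ^{n-1}(1)+\chi^n$ with $|\chi^n|\le C\tau\|\Phi^n\|$. We may set $\Phi^n=0$ for $n>N$ without changing the first $N$ steps. The generating function of $\delta^{2p}Z(1)$ is then $(1-\zeta)^{2p}(1-R\zeta)^{-1}\sum_n\chi^n\zeta^n$.

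Parseval's identity and (16) give $\|\delta^{2p}Z(1)\|_{\ell^2}\le C\tau\|\Phi\|_{\ell^2}$. Applying $\delta^{2p}$ to (14) now gives the second estimate. ∎

### 4.4 Scheme B

Assume $K\ge1$. By (4), in any inner product,

$$\tau\sum_n(Dv^n,v^n)\ge\tfrac12\|v^N(1)\|^2-\tfrac12\|v^0(1)\|^2.\tag{17}$$

The bilinear form of the fluid step is $a_f$ plus nonnegative terms, so that step is uniquely solvable. Solvability of the solid step follows from Step 2 and Lemma 4.

**Step 1: the filter.** Equation (6) reads $\bar\partial y_i=\bar\partial y_{i-1}-y_i/\kappa$. Therefore

$$\bar\partial y_\nu=\bar\partial u-\kappa^{-1}\sum_{i=1}^\nu y_i.\tag{18}$$

Put $x_i=y_{i-1}-y_i$, so that $y_i=\kappa\bar\partial x_i$. Then

$$\|y_{i-1}^n\|_J^2=\|y_i^n\|_J^2+\|x_i^n\|_J^2+2\kappa J(\bar\partial x_i^n,x_i^n).$$

Summing over $n$ gives

$$\tau\sum_n\|y_i^n\|_J^2\le\tau\sum_n\|y_{i-1}^n\|_J^2+\kappa\|x_i^0\|_J^2.$$

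By induction and (5), the left side is at most $\frac\kappa{2\nu}\mathcal V_N^2+C\kappa\mathcal I^2$. Cauchy–Schwarz and (5) now give

$$\frac\tau\kappa\sum_n\sum_{i=1}^\nu|J(y_i^n,u^n)|\le\tfrac12\mathcal V_N^2+C\mathcal I\mathcal V_N.$$

Test (B) with $\tau u^n$ and use this bound together with (17) and (18):

$$\tfrac12\|u_-^N\|_{m_f}^2+\tfrac12\mathcal V_N^2+\tau\sum_n\Big(J(\bar\partial u^n,u^n)+\langle\sigma^n-\delta^{2p+2}\sigma^n,u^n\rangle\Big)\le C\mathcal D(\mathcal D+\mathcal V_N).\tag{19}$$

In (19) and (S), now replace the starting values of $u$, $Y$ and $\sigma$ by zero. To compensate, add $\beta Y^0(1)/\tau$ to $G^1$, and add $C\mathcal I\max_n\|u^n\|_J$ to the right side of (19). Then $\mathcal G\le C\mathcal D$, and Section 4.1 applies.

**Step 2: the solid.** Let $W_h^0=\{z\in W_h:z=0\text{ on }\Sigma\}$, and let $P_0$ be the $m_s$-orthogonal projection onto $W_h^0$. On $W_h^0\times W_h$ with the energy inner product, define a skew-adjoint operator by

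$$\big(\mathcal A(q,\eta),(z,w)\big)=a_s(\eta,z)-a_s(q,w).$$

Put $Z=(q-Lu,\eta)$. The equations in (S) that determine $Y$ are equivalent to

$$DZ+\mathcal AZ=\Phi,\qquad\Phi=\big(P_0(g-DLu),\ r+Lu\big).$$

By (4), $\|\tau Dv^n\|\le C(\|v^n\|+\|v^{n-1}\|)$. With (2), this gives

$$\tau\|\Phi^n\|\le\tau\|G^n\|+CK^{-1}\big(\|u^n\|_J+\|u^{n-1}\|_J\big).\tag{20}$$

The same argument for the differenced equation gives $\tau\|\delta\Phi\|_{\ell^2}\le C(\mathcal G+K^{-1}j_N)$. Apply Lemma 4 to $\delta Z$, and use (2) for $Y-Z=(Lu,0)$. The result is

$$\|\delta^{2p+1}Y\|_{\ell^2}\le C(\mathcal G+K^{-1}j_N).$$

By (11) and (12), there is a constant $C_2$ depending only on $p$ such that

$$\tau\Big|\sum_n\langle\delta^{2p+2}\sigma^n,u^n\rangle\Big|\le C_2\big(K^{-2}j_N^2+K^{-1}\mathcal Gj_N\big).\tag{21}$$

Choose $c_p=\max(1,4C_2)$. Then the right side of (21) is at most $\frac14j_N^2+C\mathcal Dj_N$.

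**Step 3: conclusion.** Let $M_n^2=\mathcal E_n^2+j_n^2$ and $M=\max_{n\le N}M_n$. The first estimate of Lemma 4, together with (2), (20) and norm equivalence on $\mathbb P_{p-1}$, gives $\|Y^n\|\le C(M+\mathcal D)$. By (10) and (17),

$$\tau\sum_n\langle\sigma^n,u^n\rangle\ge\tfrac12\|Y_-^N\|^2-C\mathcal D(M+\mathcal D).$$

Insert this, (12) and (21) into (19). We obtain $\frac14M_N^2\le C\mathcal D(M+\mathcal D)$. The same bound holds at every earlier level, so $M\le C\mathcal D$. ∎

## 5. Proof of Theorem 3

The comparison sequences satisfy $\hat u^n\in V_h^{\rm div}$ and $\hat q^n=\hat u^n$ on $\Sigma$. In Scheme B they also satisfy (6). Their difference from the computed solution therefore solves the scheme with zero starting values and with data equal to the residuals $(f_e,g_e,r_e)$.

Put $\mathsf e=\tau^p+h^{\nu+1}+\epsilon_h$. We shall prove that

$$\|f_e^n\|_{a_f'}+\|(g_e^n,r_e^n)\|\le C\mathsf e\qquad(1\le n\le N).\tag{22}$$

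Theorem 2 then bounds the difference by $C(\sqrt T+T)\mathsf e$, and the triangle inequality gives the error estimate. The statement on other starting values follows from Theorem 2 by linearity.

We use $\ell+\kappa\le C(\tau+h)$, the $H^1$ stability of $\Pi$, and

$$\|\Pi_aq-\Pi U\|_{a_s}=\|\Pi_a(q-\Pi U)\|_{a_s}\le C\epsilon_h.\tag{23}$$

Restrictions to subdomains are implicit. Let $\pi_h$ be the $L^2$ projection of $\pi$ onto $Q_h$.

**Scheme A.** Exact quantities are evaluated at $t_n$. Since $a_s(\hat\eta,z)=a_s(\eta,z)$ for $z\in W_h$, the solid residuals are

$$g_e=\Pi(DU-U')+(\Pi U-U)',\qquad r_e=\Pi_a(D\eta-\eta')+(\Pi_aq-\Pi U).$$

The extended $U$ and $\eta$ have bounded third time derivatives in $H^1$. By Taylor's formula and (23), both residuals are $O(\tau^2+\epsilon_h)$.

Since $D-\bar\partial=\frac\tau2\bar\partial^2$, the fluid residual is

$$\begin{aligned}f_e(v)={}&m_f(D\hat u-u',v)+a_f(\hat u-u,v)+(\pi-\pi_h,\operatorname{div}v)-\langle\delta^3\sigma,v\rangle\\&-\frac{\tau\rho_f}2\int_\omega\bar\partial^2\hat u\cdot v+\rho_f\ell^2\int_\omega\nabla\bar\partial\hat u:\nabla v.\end{aligned}$$

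The first line is bounded by $C(\tau^2+\epsilon_h)\|\nabla v\|$, and the last term by $C\ell^2\|\nabla v\|$. The remaining term is formally of first order. Applying (3) to both of its factors gives

$$\tau\Big|\int_\omega\bar\partial^2\hat u\cdot v\Big|\le C\tau(\ell+\ell^2)\,\|\nabla\bar\partial^2\hat u\|\,\|\nabla v\|\le C(\tau^2+h^2)\|\nabla v\|.$$

Korn's inequality completes the proof of (22).

**Scheme B.** Integration by parts in (4) gives $D\mathcal Tv=Pv'$. Both $\mathcal T$ and $P$ commute with shifts by $\tau$, are bounded in the maximum norm in time, and approximate to order $\tau^p$.

Apply $\mathcal T$ to the solid equation in (1). The solid residuals are

$$g_e=P(\Pi U-U)'+(\mathcal T-P)(g-q'),\qquad r_e=P(\Pi_aq-\Pi U)+(P-\mathcal T)\Pi U.$$

By (7) and (23), both are $O(\tau^p+\epsilon_h)$.

For a polynomial test function $v$, the fluid residual is

$$\begin{aligned}f_e(v)={}&m_f\big((\Pi U-U)',v\big)+a_f(\hat u-u,v)+(\pi-\pi_h,\operatorname{div}v)\\&+\langle\mathcal T\sigma-\sigma-\delta^{2p+2}\mathcal T\sigma,v\rangle+J(\bar\partial\hat y_\nu,v).\end{aligned}$$

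All terms except the last are bounded by $C(\tau^p+\epsilon_h)\|v\|_{a_f}$. For the last term,

$$\bar\partial\hat y_\nu=\kappa^\nu\,\Gamma^\nu\,\bar\partial^{\nu+1}\hat u.$$

The derivative $\partial_t^{\nu+1}U$ is bounded in $H^1$ on $(-\infty,T]$. Hence $\|\bar\partial^{\nu+1}\hat u^n\|_{a_f}\le C$ for all $n\le N$. The operator $\Gamma$ forms convex combinations, so it preserves this bound. By (5),

$$|J(\bar\partial\hat y_\nu,v)|\le C\kappa^{\nu+1}\|v\|_{a_f}\le C(\tau^p+h^{\nu+1})\|v\|_{a_f}.$$

This proves (22). ∎

## 6. Navier–Stokes flow in a fixed domain

Let $c(w;u,v)=\frac{\rho_f}2\int_{\Omega_f}\big[(w\cdot\nabla)u\cdot v-(w\cdot\nabla)v\cdot u\big]$ be the skew-symmetric convection form. Add $c(u;u,v)$ to the left side of the fluid equation in (1). Add $c(w^n;u^n,v)$ to the left side of (A), with $w^n=2u^{n-1}-u^{n-2}$.

**Corollary 5.** Theorem 2 holds unchanged for this version of Scheme A. Under the hypotheses of Theorem 3, the scheme started from the comparison values has error at most $C_T(\tau^2+h^2+\epsilon_h)$.

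*Proof.* Since $c(w;v,v)=0$, the proof of Theorem 2 applies for any prescribed sequence $w^n$. Use the computed sequence $w^n$, and put $e=\hat u-u^{\rm computed}$. The fluid residual gains the term

$$c(w^n;\hat u^n,v)-c\big(u(t_n);u(t_n),v\big).$$

We have $|c(w;u,v)|\le C\|w\|_{L^3}\|\nabla u\|\|\nabla v\|$. So the dual norm of this term is at most

$$C\big(\tau^2+\epsilon_h+\|e^{n-1}\|_{L^3}+\|e^{n-2}\|_{L^3}\big).$$

Let $\mathcal E_n$ now refer to the difference between the comparison sequences and the computed solution. Theorem 2, the inequality $\|e\|_{L^3}^2\le C\|e\|\|\nabla e\|$ and Young's inequality give

$$\mathcal E_N^2\le C_T\,\mathsf e^2+\tfrac12\mathcal E_N^2+C\tau\sum_{n<N}\mathcal E_n^2.$$

The discrete Gronwall inequality finishes the proof. It needs no step restriction because the sum stops at $N-1$. ∎

## 7. A first-order barrier

Robin–Robin couplings are stable for every positive Robin parameter and use only the passivity of the two subsystems. Our schemes also use quantitative information, namely (2) and (5). We show that passivity alone cannot give more than first order.

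Replace the subsystems by scalar impedances, in the spirit of Dahlquist's test equation. Pass to generating functions, with $\zeta$ the delay by one step. The forces on the fluid and the solid are $\varphi=Fu$ and $\sigma=Sq$, where $\operatorname{Re}F>0$ and $\operatorname{Re}S>0$. Exact coupling is $u=q$ and $\varphi+\sigma=0$.

An *interface coupling* is a pair of relations

$$a_i(\zeta)u+b_i(\zeta)\varphi+c_i(\zeta)q+d_i(\zeta)\sigma=0,\qquad i=1,2.$$

The coefficients are analytic in $|\zeta|<1$. They may depend on $\tau$, but not on $F$ or $S$. This allows arbitrary linear extrapolations, filters and auxiliary interface variables.

The coupling is *loose* if $c_1(0)=d_1(0)=0$ or $a_2(0)=b_2(0)=0$, so that one subsystem can be solved first. Its determinant is

$$(a_1+b_1F)(c_2+d_2S)-(c_1+d_1S)(a_2+b_2F)=:\alpha(\zeta,F)+\beta(\zeta,F)S.$$

The coupling is *universally stable* if this does not vanish when $|\zeta|<1$, $\operatorname{Re}F>0$ and $\operatorname{Re}S>0$.

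The solid sees the impedance $\alpha/\beta$ in place of $F$. We compare the two through their reflection coefficients

$$x=\frac{F-1}{F+1},\qquad\Psi(\zeta,x)=\frac{\alpha-\beta}{\alpha+\beta}.$$

The coupling has *order $p$* if $\Psi(e^{-s\tau},x)=x+O(\tau^p)$ for each fixed $s$ with $\operatorname{Re}s>0$, locally uniformly in $|x|<1$. For example, the coupling of [5] with Robin parameter $1$ has $\Psi=\zeta x/(2-\zeta)$. It is loose, universally stable and of order one.

**Proposition 6.** Every loose, universally stable interface coupling satisfies

$$\max_{|x|=1/2}|\Psi(\zeta,x)-x|\ge\tfrac12(1-|\zeta|)\qquad(|\zeta|<1).$$

In particular, its order is at most one.

*Proof.* Taking $S=1$ shows that $\alpha+\beta\ne0$, so $\Psi$ is analytic on the bidisc. Stability forces $\beta=0$ or $\operatorname{Re}(\alpha/\beta)\ge0$, so $|\Psi|\le1$.

For a loose coupling, the determinant at $\zeta=0$ is $(a_1+b_1F)(c_2+d_2S)$. Hence $\Psi(0,x)$ does not depend on $x$. The function $\psi(\zeta)=\partial_x\Psi(\zeta,0)$ therefore vanishes at $0$, and $|\psi|\le1$ by Cauchy's estimate.

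The Schwarz lemma gives $|\psi(\zeta)|\le|\zeta|$. Applying Cauchy's estimate on $|x|=\frac12$,

$$2\max_{|x|=1/2}|\Psi(\zeta,x)-x|\ge|\psi(\zeta)-1|\ge1-|\zeta|.$$

For $\zeta=e^{-s\tau}$, the right side is $\tau\operatorname{Re}s+O(\tau^2)$. ∎

## 8. Scope

The results concern a fixed interface, a linear solid, matching meshes and a constant time step. The stabilization contributes a term $O(h^{\nu+1})$ to the error bound, which does not vanish as $\tau\to0$ on a fixed mesh. It is of at least the order of the spatial error once $\nu+1\ge k$.

The error constants, unlike the stability constants, depend on the viscosity and the other material parameters. We have not optimized the threshold for $\gamma$ or the extrapolation order $2p+2$, and we report no numerical experiments.
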